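\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\begin{document}

\title[Sobolev Stability for Axisymmetric Manifolds]{A Short Proof of the Sobolev Stability of the Positive Mass Theorem for Axisymmetric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Bryden's theorem that radially monotone axisymmetric metrics with nonnegative scalar curvature and small mass are $W^{1,p}$ close to the Euclidean metric away from the axis, for $p<2$. The argument consists of one integration by parts and one geometric series, and it yields a rate of convergence. We also show that for smooth metrics on $\mathbb{R}^3$ both radial monotonicity and the uniformity of the falloff can be dropped.
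\end{abstract}
\maketitle

\section{Introduction}

The total energy of an isolated gravitating system is measured by the ADM mass
\begin{equation}
m(g)=\lim_{R\rightarrow\infty}\frac{1}{16\pi}\int_{S_R}(g_{ij,j}-g_{jj,i})\nu^{i}
\end{equation}
of an asymptotically flat three-manifold $(M,g)$. According to the Positive Mass Theorem of Schoen and Yau \cite{SY}, later reproved by Witten \cite{Witten}, nonnegative scalar curvature forces $m(g)\ge0$, with equality only for Euclidean space. The stability problem asks what remains of the equality case when the mass is merely small.

Thin, deep gravity wells rule out uniform convergence of the metrics. Lee and Sormani \cite{LS} proved intrinsic flat stability in rotational symmetry, and LeFloch and Sormani \cite{LeFS} obtained Sobolev stability in that setting. Without symmetry, Dong and Song \cite{DS} established measured Gromov--Hausdorff stability after the removal of a set with small boundary area, and Wang and Zhang \cite{WZ} extended this to all dimensions. We refer to \cite{Sormani} for a survey. The results of \cite{DS,WZ} do not assert convergence of the derivatives of the metric on a region chosen in advance. For axisymmetric metrics, a theorem of that kind is due to Bryden \cite{Bryden}, and our purpose is to simplify its proof.

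As in \cite{Brill,Chrusciel,Bryden}, an axisymmetric metric is written in cylindrical coordinates as
\begin{equation}\label{metric}
g=e^{2\alpha-2u}(d\rho^2+dz^2)+\rho^2e^{-2u}(d\phi+Bd\rho+Adz)^2,
\end{equation}
with $\alpha$, $u$, $A$, $B$ smooth functions on the half plane $H=\{(\rho,z):\rho>0\}$. The orbit metric is $q=e^{2\alpha-2u}(d\rho^2+dz^2)$, and we put $r=\sqrt{\rho^2+z^2}$. The next two definitions come from \cite{Bryden}.

\begin{definition}
A family $\mathcal{M}$ of metrics (\ref{metric}) is \emph{uniformly asymptotically flat outside of radius $R_0$} if a single constant $C$ gives $\abs{\partial^If}\le Cr^{-1-\abs{I}}$ on $\{r\ge R_0\}$ for $f=u,\alpha,A,B$ and for every member of $\mathcal{M}$.
\end{definition}

All we need from this condition is that, after enlarging $C$,
\begin{equation}\label{falloff}
\abs{u},\abs{\alpha}\le\frac{C}{r}\quad\text{and}\quad\abs{\nabla u},\abs{\nabla\alpha}\le\frac{C}{r^2}\qquad\text{for }r\ge R_0.
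\end{equation}

\begin{definition}
The family is \emph{radially monotone at $\rho_0>0$} if for each of its members the function $\abs{\partial_\phi}_g/(\rho\abs{d\rho}_g)=e^{\alpha-2u}$ has nonpositive $\rho$-derivative along $\{\rho=\rho_0\}$. Equivalently,
\begin{equation}\label{monotone}
\partial_\rho(\alpha-2u)(\rho_0,z)\le0\qquad\text{for all }z.
\end{equation}
\end{definition}

Convergence is measured on the rectangles and cylinders
\begin{equation}
\Omega^{\rho_1}_{\rho_0}(\sigma)=\left\{\rho_0+\sigma\le\rho\le\rho_1,\ \abs{z}\le\frac{\rho_1}{2}\right\},\qquad
\tilde\Omega^{\rho_1}_{\rho_0}(\sigma)=\Omega^{\rho_1}_{\rho_0}(\sigma)\times[0,2\pi).
\end{equation}
We write $\delta_{\mathbb{R}^2}=d\rho^2+dz^2$ and $\delta_{\mathbb{R}^3}=\delta_{\mathbb{R}^2}+\rho^2d\phi^2$.

\begin{theorem}\label{main}
Consider a family $\mathcal{M}$ of axisymmetric metrics with $A=B=0$ and nonnegative scalar curvature. Assume that it is uniformly asymptotically flat outside of radius $R_0$ and radially monotone at $\rho_0$. Fix $\rho_1>\max\{\rho_0,R_0\}$ and $1\le p<2$. There are positive constants $\delta_0$ and $K$, depending only on $C,\rho_0,\rho_1,p$, such that if $0<\delta\le\delta_0$ and $g\in\mathcal{M}$ has $m(g)\le\delta$, then
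\begin{equation}\label{main estimate}
\norm{g-\delta_{\mathbb{R}^3}}_{W^{1,p}(\tilde\Omega^{\rho_1}_{\rho_0}(\sigma))}
+\norm{q-\delta_{\mathbb{R}^2}}_{W^{1,p}(\Omega^{\rho_1}_{\rho_0}(\sigma))}\le K\delta^{1/9}
\end{equation}
for all $\sigma\ge0$. In particular, given $\epsilon>0$, both norms are less than $\epsilon$ for every $g\in\mathcal{M}$ of sufficiently small mass.
\end{theorem}

The last sentence, for $\sigma>0$, is the main theorem of \cite{Bryden} (Theorem 1.4 in the arXiv version). The rate and the case $\sigma=0$ are by-products of our argument.

The proof in \cite{Bryden}, the only earlier one we know, is potential theoretic. There $u$ is handled with a representation formula, Riesz potentials and the Moser--Trudinger inequality. The function $\alpha-2u$ requires a reflected Green's function, an $L^1$ bound on its Laplacian, several boundary estimates, and a second exponential inequality, of the type found by Brezis and Merle \cite{BM}. We use none of these. Instead we integrate the scalar curvature inequality against a truncation of $\alpha-u$. Radial monotonicity then gives the only troublesome boundary term a favorable sign, and we find that $\alpha-u$ has small Dirichlet energy between any two levels a unit apart. In the plane, this property already makes the exponential close to $1$ in $W^{1,p}$.

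From \cite{Bryden} we keep the starting point, namely Brill's formulas and the combination $\alpha-2u$, along with the device of working on a large rectangle and the Cauchy--Schwarz bound for $\abs{\nabla u}/\rho$. The analytic ideas are classical. Energy estimates between consecutive levels are those used by Boccardo and Gallou\"et \cite{BG} for equations with measure data. Estimating the measure of superlevel sets by iteration is the method of De Giorgi and Stampacchia \cite{Stampacchia}; compare also \cite{Talenti}.

Theorem \ref{main} uses no information about the axis beyond the mass formula. If one does use the smoothness of $g$ there, a different truncation gives more.

\begin{theorem}\label{unconditional}
Let $g$ be a smooth asymptotically flat metric on $\mathbb{R}^3$ of the form (\ref{metric}), with $A=B=0$ and nonnegative scalar curvature, such that
\begin{equation}\label{weak falloff}
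\abs{u}+\abs{\alpha}+r\abs{\nabla u}+r\abs{\nabla\alpha}=o(r^{-1/2})\qquad\text{as }r\to\infty.
\end{equation}
Fix a closed rectangle $\Omega\subset H$ and $1\le p<2$. There are positive constants $\delta_0$ and $K$, depending only on $\Omega$ and $p$, such that if $0<\delta\le\delta_0$ and $m(g)\le\delta$, then
\begin{equation}
\norm{g-\delta_{\mathbb{R}^3}}_{W^{1,p}(\Omega\times[0,2\pi))}+\norm{q-\delta_{\mathbb{R}^2}}_{W^{1,p}(\Omega)}\le K\sqrt{\delta}.
\end{equation}
\end{theorem}

After the preliminaries of Section \ref{sec background}, the proof of Theorem \ref{main} occupies Sections \ref{sec energy}--\ref{sec proof}. Section \ref{sec unconditional} proves Theorem \ref{unconditional} and is not needed for Theorem \ref{main}.

\section{Background Information}\label{sec background}

The symbols $\nabla$, $\Delta$, $\operatorname{div}$ and the area $\abs{E}$ of a set refer to the flat metric of $H$, and integrals over planar regions are taken with respect to $d\rho\,dz$. We use the norm $\norm{f}_{W^{1,p}}=\norm{\,\abs{f}+\abs{\nabla f}\,}_{L^p}$. Tensors are measured through their components. On compact regions that avoid the axis, cylindrical and Cartesian components give equivalent norms. The letter $K$ denotes constants that may change from line to line but never depend on the individual metric.

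The geometric input is Brill's computation of the scalar curvature $R_g$ and the mass \cite{Brill}; see \cite[Section 3]{Chrusciel} for the general case. If we set
\begin{equation}
F=\tfrac12e^{2\alpha-2u}R_g+\abs{\nabla u}^2+\tfrac14\rho^2e^{-2\alpha}(\partial_zB-\partial_\rho A)^2,
\end{equation}
then his two formulas, which are also the basis of \cite{Bryden}, read
\begin{equation}\label{Brill}
\Delta(\alpha-2u)=\frac{2}{\rho}\partial_\rho u-F,\qquad m(g)=\frac14\int_H\rho F.
\end{equation}
When $R_g\ge0$ we have $F\ge\abs{\nabla u}^2$, and therefore
\begin{equation}\label{inputs}
\Delta(\alpha-2u)\le\frac{2}{\rho}\abs{\nabla u},\qquad\int_H\rho\abs{\nabla u}^2\le4m(g).
\end{equation}

We need two textbook facts. First, if $v$ is $C^1$, then $\min\{(v-t)_+,1\}$ is locally Lipschitz, and almost everywhere its gradient equals $\nabla v$ on $\{t\le v\le t+1\}$ and zero elsewhere \cite[Section 7.4]{GT}. Second, on a rectangle $\Omega$ the Sobolev embedding $W^{1,1}\subset L^2$ holds \cite[Section 7.7]{GT}: there is $S=S(\Omega)$ with
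\begin{equation}\label{Sobolev}
\norm{h}_{L^2(\Omega)}\le S\norm{h}_{W^{1,1}(\Omega)}.
\end{equation}

Our estimates are phrased in terms of the following quantity.

\begin{definition}
The \emph{layers} of a $C^1$ function $v$ are
\begin{equation}
T_kv=\min\{(\abs{v}-k)_+,1\},\qquad k=0,1,2,\dots,
\end{equation}
and on a closed rectangle $\Omega$ we put $[v]_\Omega=\sup_k\norm{T_kv}_{W^{1,2}(\Omega)}$.
\end{definition}

Thus, almost everywhere, $\abs{\nabla T_kv}$ equals $\abs{\nabla v}$ on $\{k\le\abs{v}\le k+1\}$ and zero elsewhere.

\section{Energy Estimates for $u$ and $\alpha-u$}\label{sec energy}

Throughout this section $g$ belongs to a family as in Theorem \ref{main}, $m(g)\le\delta$, and $v$ is either of the functions $-u$ and $\alpha-u$. For $L\ge\rho_1$ let $Q_L=[\rho_0,L]\times[-L,L]$. The mass formula bounds the whole energy of $u$ on $Q_L$. For $\alpha-u$ we bound the energy between two levels.

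\begin{lemma}\label{band}
For any $t\in\mathbb{R}$, the set $E=Q_L\cap\{t\le v\le t+1\}$ satisfies
\begin{equation}
\int_E\abs{\nabla v}^2\le\frac{24C}{L}+\frac{8\sqrt{\delta L}+4\delta}{\rho_0}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{inputs}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{u bounds}
\int_{Q_L}\abs{\nabla u}^2\le\frac{4\delta}{\rho_0},\qquad
\int_{Q_L}\frac{\abs{\nabla u}}{\rho}\le\sqrt{4\delta}\left(\int_{Q_L}\rho^{-3}\right)^{1/2}\le\frac{2\sqrt{\delta L}}{\rho_0}.
\end{equation}
The first bound settles the case $v=-u$.

Now let $v=\alpha-u$ and $w=\alpha-2u$. The function $\chi=1-\min\{(v-t)_+,1\}$ takes values in $[0,1]$, and on $Q_L$ its gradient is $-\mathbf{1}_E\nabla v$. With $\nu$ the outward normal, integration by parts gives
\begin{equation}
\int_E\nabla v\cdot\nabla w=\int_{Q_L}\chi\Delta w-\int_{\partial Q_L}\chi\,\partial_\nu w.
\end{equation}
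The first term on the right is at most $4\sqrt{\delta L}/\rho_0$, by (\ref{inputs}) and (\ref{u bounds}). On the side $\{\rho=\rho_0\}$ we have $-\chi\,\partial_\nu w=\chi\,\partial_\rho w\le0$ by (\ref{monotone}). The other three sides have total length at most $4L$ and lie in $\{r\ge L\}$, where $\abs{\nabla w}\le3C/L^2$ by (\ref{falloff}). Hence
\begin{equation}
\int_E\nabla v\cdot\nabla w\le\frac{4\sqrt{\delta L}}{\rho_0}+\frac{12C}{L}.
\end{equation}
Since $w=v-u$, we have $\abs{\nabla v}^2\le2\nabla v\cdot\nabla w+\abs{\nabla u}^2$. Integrating this over $E$ and using (\ref{u bounds}) finishes the proof.
\end{proof}

The lemma controls the gradients of the layers of $v$. To control the layers themselves, we integrate inward from a line on which the falloff makes $v$ small.

\begin{prop}\label{layers}
Let $\Omega=\Omega^{\rho_1}_{\rho_0}(0)$. If $0<\delta\le\min\{1,\rho_1^{-9}\}$, then $[v]_\Omega\le K\delta^{1/9}$, where $K$ depends only on $C,\rho_0,\rho_1$.
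\end{prop}

\begin{proof}
Put $\ell=\delta^{-1/9}$ and $L=\ell^3$, so that $\rho_1\le\ell\le L$, and let $h=T_kv$. Lemma \ref{band}, applied with $t=k$ and $t=-k-1$, gives
\begin{equation}
\int_{Q_L}\abs{\nabla h}^2\le K\ell^{-3}.
\end{equation}
On the line $\{\rho=\ell\}$ we have $h\le\abs{v}\le2C/\ell$. So for $(\rho,z)\in\Omega$ the fundamental theorem of calculus and the Cauchy--Schwarz inequality show that
\begin{equation}
h(\rho,z)^2\le\frac{8C^2}{\ell^2}+2\ell\int_{\rho_0}^{\ell}\abs{\nabla h(s,z)}^2ds.
\end{equation}
Integration over $\Omega$ yields $\int_\Omega h^2\le K\ell^{-2}$. Thus $\norm{h}_{W^{1,2}(\Omega)}\le K/\ell$, with $K$ independent of $k$.
\end{proof}

\section{Sobolev Estimates for $e^{2v}$}\label{sec exp}

It remains to pass from a function to its exponential. This step involves no geometry. The point is that in two dimensions small layers force the areas of the superlevel sets to decay geometrically, fast enough to offset the growth of the exponential.

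\begin{lemma}\label{exp}
Let $\Omega$ be a closed rectangle and $1\le p<2$. There are positive constants $\epsilon_0$ and $K$, depending only on $\Omega$ and $p$, such that if $0<\epsilon\le\epsilon_0$ and $v\in C^1(\Omega)$ has $[v]_\Omega\le\epsilon$, then
\begin{equation}
\norm{e^{2v}-1}_{W^{1,p}(\Omega)}\le K\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
Let $D_k=\Omega\cap\{\abs{v}\ge k\}$. The layer $T_kv$ equals $1$ on $D_{k+1}$ and vanishes off $D_k$. By (\ref{Sobolev}) and the Cauchy--Schwarz inequality,
\begin{equation}
\abs{D_{k+1}}\le\norm{T_kv}_{L^2}^2\le S^2\norm{T_kv}_{W^{1,1}}^2\le S^2\abs{D_k}\norm{T_kv}_{W^{1,2}}^2\le(S\epsilon)^2\abs{D_k}.
\end{equation}
Hence $\abs{D_k}\le(S\epsilon)^{2k}\abs{\Omega}$ for all $k\ge0$.

Because $\abs{e^{2v}-1}\le2e^{2\abs{v}}\min\{\abs{v},1\}$, almost everywhere on $D_k\setminus D_{k+1}$ we have
\begin{equation}
\abs{e^{2v}-1}+\abs{\nabla e^{2v}}\le2e^{2k+2}\left(T_0v+\abs{\nabla T_kv}\right).
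\end{equation}
The function in parentheses has $L^2(\Omega)$ norm at most $2\epsilon$. We apply H\"older's inequality on each set $D_k\setminus D_{k+1}$ and add the results:
\begin{equation}
\begin{split}
\norm{e^{2v}-1}_{W^{1,p}(\Omega)}&\le\sum_{k=0}^\infty4e^{2k+2}\epsilon\abs{D_k}^{\frac1p-\frac12}\\
&\le4e^2\abs{\Omega}^{\frac1p-\frac12}\epsilon\sum_{k=0}^\infty\left(e^2(S\epsilon)^{\frac2p-1}\right)^k.
\end{split}
\end{equation}
As $p<2$, we can define $\epsilon_0$ by $e^2(S\epsilon_0)^{\frac2p-1}=\frac12$. The last series is then at most $2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

Recall that we must establish (\ref{main estimate}). The regions shrink as $\sigma$ grows, so it is enough to work on $\Omega=\Omega^{\rho_1}_{\rho_0}(0)$. For $\delta$ below a threshold depending only on $C,\rho_0,\rho_1,p$, Proposition \ref{layers} allows us to apply Lemma \ref{exp} to $v=\alpha-u$ and to $v=-u$, with $\epsilon$ a fixed multiple of $\delta^{1/9}$. We obtain
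\begin{equation}
\norm{e^{2\alpha-2u}-1}_{W^{1,p}(\Omega)}+\norm{e^{-2u}-1}_{W^{1,p}(\Omega)}\le K\delta^{1/9}.
\end{equation}
Since $A=B=0$,
\begin{equation}\label{difference}
\begin{split}
q-\delta_{\mathbb{R}^2}&=(e^{2\alpha-2u}-1)\,\delta_{\mathbb{R}^2},\\
g-\delta_{\mathbb{R}^3}&=(e^{2\alpha-2u}-1)\,\delta_{\mathbb{R}^2}+(e^{-2u}-1)\,\rho^2d\phi^2.
\end{split}
\end{equation}
The coefficients do not depend on $\phi$, and $\rho_0\le\rho\le\rho_1$ on $\Omega$, so (\ref{main estimate}) follows. \qed

\begin{remark}
The hypothesis $A=B=0$ entered only in the second line of (\ref{difference}). The estimate for the orbit metric $q$ holds without it.
\end{remark}

\section{The Case of a Smooth Axis}\label{sec unconditional}

We turn to Theorem \ref{unconditional}. For a smooth metric on $\mathbb{R}^3$, the functions $u$ and $\alpha$ are $C^1$ up to the axis, and the absence of a conical singularity means that $\alpha(0,z)=0$; see \cite[Section 2.4]{Chrusciel}. This boundary condition takes over the role of radial monotonicity, provided that we truncate $\alpha$ instead of $\alpha-u$.

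\begin{lemma}\label{alpha}
If $g$ is as in Theorem \ref{unconditional}, then $\int_H\rho\abs{\nabla T_k\alpha}^2\le24\,m(g)$ for every $k\ge0$.
\end{lemma}

\begin{proof}
Let $\psi(t)=\operatorname{sign}(t)\min\{(\abs{t}-k)_+,1\}$, and let $\Psi$ be the primitive of $\psi$ with $\Psi(0)=0$. Then $\abs{\psi(t)}\le\min\{\abs{t},1\}$ and $\abs{\Psi(t)}\le t^2/2$. Consider the locally Lipschitz vector field
\begin{equation}
Z=\psi(\alpha)\,\rho\nabla(2u-\alpha)+\Psi(\alpha)\,\partial_\rho
\end{equation}
on $H$. The first formula in (\ref{Brill}) says that $\operatorname{div}(\rho\nabla(2u-\alpha))+\partial_\rho\alpha=\rho F$. With $E=\{k\le\abs{\alpha}\le k+1\}$, it follows that almost everywhere
\begin{equation}
\begin{split}
\operatorname{div}Z&=\psi(\alpha)\rho F+\mathbf{1}_E\,\rho\left(2\nabla u\cdot\nabla\alpha-\abs{\nabla\alpha}^2\right)\\
&\le3\rho F-\tfrac12\mathbf{1}_E\,\rho\abs{\nabla\alpha}^2,
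\end{split}
\end{equation}
where we used $2\nabla u\cdot\nabla\alpha\le2\abs{\nabla u}^2+\frac12\abs{\nabla\alpha}^2$ and $\abs{\nabla u}^2\le F$. The field $Z$ extends continuously by zero to the axis, and $\abs{Z}=o(1/r)$ by (\ref{weak falloff}). Integrate over $\{\rho>s,\ r<L\}$, let $s\to0$, and then let $L\to\infty$. The boundary terms tend to zero, and we are left with $\int_E\rho\abs{\nabla\alpha}^2\le6\int_H\rho F=24\,m(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unconditional}]
Let $h$ be a layer of $\alpha$ or of $u$. Lemma \ref{alpha} and (\ref{inputs}) give $\int_H\rho\abs{\nabla h}^2\le24\delta$. Since $h$ tends to zero at infinity, for almost every unit vector $\omega\in H$ we have
\begin{equation}
h(r\omega)^2\le\left(\int_r^\infty\abs{\nabla h(t\omega)}dt\right)^2\le\frac1r\int_0^\infty\abs{\nabla h(t\omega)}^2t^2dt.
\end{equation}
Integrating in polar coordinates, we find for every $R>0$ that
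\begin{equation}
\int_{\{r<R\}}\rho h^2\le\frac{R^2}{2}\int_H\rho\abs{\nabla h}^2\le12R^2\delta.
\end{equation}
As $\Omega$ is a compact subset of $H$, this proves that $[\alpha]_\Omega+[u]_\Omega\le K\sqrt\delta$.

Put $s=4p/(p+2)$, so that $p\le s<2$. For small $\delta$, Lemma \ref{exp} bounds the $W^{1,s}(\Omega)$ norms of $f_1=e^{2\alpha}-1$ and $f_2=e^{-2u}-1$ by $K\sqrt\delta$. The space $W^{1,s}(\Omega)$ embeds in $L^{s^*}(\Omega)$, where $\frac1{s^*}=\frac1s-\frac12$, and our choice of $s$ makes $\frac1s+\frac1{s^*}=\frac1p$. H\"older's inequality therefore gives
\begin{equation}
\norm{f_1f_2}_{W^{1,p}(\Omega)}\le K\norm{f_1}_{W^{1,s}(\Omega)}\norm{f_2}_{W^{1,s}(\Omega)}\le K\delta.
\end{equation}
Since $e^{2\alpha-2u}-1=f_1f_2+f_1+f_2$, the theorem follows from (\ref{difference}).
\end{proof}

\end{document}
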